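\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corintro}[theoremintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ib}{\mathbf{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vspan}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{The Rational Positivstellensatz for Finite Semialgebraic Sets\\ from the Cayley--Hamilton Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

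\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite semialgebraic set, described over a field $K\subset\RR$ by a zero-dimensional ideal $I$ and by inequalities. Baldi, Krick and Mourrain proved that a polynomial $f$ has a weighted Sums-of-Squares certificate over $K$, of controlled degree, if it is positive on $S$, or if it is nonnegative on $S$ and $(I:f)+(f)=(1)$.

First, we give a short proof of this theorem. If the values of a polynomial at the complex roots of $I$ have positive real part, the Cayley--Hamilton theorem writes it as a weighted sum of squares modulo $I$. The formula is defined over $K$ and holds whatever the multiplicities of the roots. The general case reduces to this one by interpolation. No Gram matrix and no Hensel lifting is needed.

Second, for radical ideals over $\QQ$, we obtain height bounds by solving a square linear system. They are at most quadratic in the B\'ezout bound, where those of Baldi, Krick and Mourrain are up to cubic.
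\end{abstract}

\tableofcontents

\section{Introduction}

A representation by Sums of Squares (SoS) turns the positivity of a polynomial into an identity that can be checked by expansion. Schm\"udgen \cite{Sch91} and Putinar \cite{Put93} provide such identities, with real coefficients, for polynomials positive on compact semialgebraic sets. Exact verification calls for coefficients in the field of the data, and this is a real restriction: by Scheiderer \cite{Sch16}, a rational polynomial can be a sum of squares over $\RR$ without being one over $\QQ$.

For finite sets defined by radical ideals, real certificates were constructed by Parrilo \cite{Par02}. Rational ones were obtained by Krick, Mourrain and Szanto \cite{KMS23} in one variable, and by Baldi, Krick and Mourrain \cite{BKM24} in general. The purpose of this paper is to give a simpler proof of the latter result.

\paragraph{The setting.}
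Fix a field $K\subset\RR$ and polynomials $g_1,\dots,g_r,h_1,\dots,h_s$ in $K[\x]=K[x_1,\dots,x_n]$, and put $g_0:=1$. We assume throughout that $I=(h_1,\dots,h_s)$ is zero-dimensional. Let $V\subset\CC^n$ be its finite set of roots, and let
\[
S:=\{\xi\in V\cap\RR^n : g_i(\xi)\ge0 \text{ for } 1\le i\le r\}.
\]
Let $B$ be a monomial basis of $K[\x]/I$, with $D$ elements and largest degree $\deg(B)$. Its span over a ring $R$ is written $\vspan{B}_R$. The $h_j$ form a \emph{graded basis} if every $p\in I$ is a sum $\sum_jp_jh_j$ with $\deg(p_jh_j)\le\deg(p)$ for all $j$. As usual, $(I:f)=\{b\in K[\x]: bf\in I\}$.

Here is the main theorem of \cite{BKM24}.

\begin{theoremintro}[See Sections \ref{sec:pos} and \ref{sec:nonneg}]\label{thm:A}
Let $f\in K[\x]$. Assume that $f>0$ on $S$, or that $f\ge0$ on $S$ and $(I:f)+(f)=(1)$. Then
\begin{equation}\label{eq:main}
f=\sum_{i=0}^r\Big(\sum_{k=1}^D\omega_{i,k}\,q_{i,k}^2\Big)g_i+\sum_{j=1}^sp_jh_j
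\end{equation}
for some $\omega_{i,k}\in K_{\ge0}$, $q_{i,k}\in\vspan{B}_K$ and $p_j\in K[\x]$. If the $h_j$ form a graded basis, the $p_j$ can be chosen with
\begin{equation}\label{eq:deg}
\deg(p_jh_j)\le\max\{\deg(f),\ \deg(g_i)+2\deg(B) : 0\le i\le r\}.
\end{equation}
\end{theoremintro}

The index $i=0$ in \eqref{eq:deg}, which is not listed in \cite{BKM24}, matters only when there are no inequalities. It is then needed, as $f=-1$, $h_1=x^2+1$ shows. Our proof gives slightly more than the statement: \emph{at most $D$ of the $(r+1)D$ weights are nonzero}.

\begin{corintro}\label{cor:B}
For a radical ideal $I$, the polynomials of the form \eqref{eq:main} are exactly those of $K[\x]$ that are nonnegative on $S$.
\end{corintro}

In \cite{BKM24}, Theorem \ref{thm:A} is complemented by height bounds in the radical case. These also have a short proof. Write a tuple of rational numbers over its least common denominator. Its \emph{height} is the base $2$ logarithm of the largest absolute value among this denominator and the numerators. The height of a polynomial is that of its tuple of coefficients.

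\begin{theoremintro}[See Section \ref{sec:height}]\label{thm:C}
Let $K=\QQ$ and let $I$ be radical. Assume that $f$, the $g_i$ and the $h_j$ lie in $\ZZ[\x]$, with degrees at most $d$ and heights at most $\tau$, where $d,\tau\ge1$. Put
\[
\delta:=\max\{d,\deg(B)\},\qquad H:=\delta\,\big(n\,d^{n-1}\tau+2n\log(n+1)\,d^n\big).
\]
If $f\ge0$ on $S$, then $f$ has a representation \eqref{eq:main} in which
\begin{itemize}
\item the $q_{i,k}$ lie in $\vspan{B}_\ZZ$ (resp.\ in $f\cdot\vspan{B}_\ZZ$, as one prefers) and have height $\cO(H)$;
\item the tuple of all weights $\omega_{i,k}\in\QQ_{\ge0}$ has height $\cO(DH)$.
\end{itemize}
If the $h_j$ form a graded basis, the $p_j$ can be chosen with $\deg(p_jh_j)<e$ and with height $\cO\big(DH+e^n(\tau+n\log e)\big)$, where $e=d+2\deg(B)+1$ (resp.\ $e=3d+2\deg(B)+1$). All implied constants are absolute.
\end{theoremintro}

\subsection{Related works}

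\paragraph{Earlier proofs.}
The proof in \cite{BKM24}, which extends that of \cite{KMS23}, starts over $\RR$ and modulo $\sqrt I$. It builds a positive definite Gram matrix in which one distinguished square vanishes at no root, with separate constructions according to whether a real root exists. This matrix is rounded, projected back on an affine space as in \cite{PP08}, and factored so that the distinguished square is preserved. Newton iteration on that square then lifts the identity from $\sqrt I$ to $I$. A real Gram matrix is also used in the recent \cite[Section N]{Mei26}, which studies the denominators of certificates in reduced algebras.

Another route to the strictly positive case is to show that the quadratic module is Archimedean over $K$, and then to quote the representation theorem of Jacobi \cite{Jac01} or, over $\QQ$, the theorem of Powers \cite{Pow11}. This leaves the difficulty inside a more general Positivstellensatz. We use no result of that kind.

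\paragraph{Origin of the ingredients.}
Hillar and Nie \cite{HN08} write a positive semidefinite symmetric matrix as a sum of squares by separating the even and odd parts of its minimal polynomial, whose coefficients alternate in sign. Proposition \ref{prop:key} adapts their device. They work with diagonalizable matrices with real spectrum. We observe that it suffices to have the spectrum in the open right half-plane, because a monic real polynomial with all roots in the open left half-plane has positive coefficients (Stodola's condition in stability theory). This is what lets a single formula handle non-real roots, multiple roots and the field of definition.

Correcting $f$ at the real roots outside $S$ by multiples of the $g_i$ is Parrilo's idea \cite{Par02}, also used in \cite{BKM24}. We treat the non-real roots in the same way, as points where a square can be negative. The passage from nonnegative to positive polynomials follows \cite{KMS23,BKM24}, with a closed formula in place of the choice of a large constant. The number of terms is reduced by the usual argument for Carath\'eodory's theorem.

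\paragraph{Heights.}
Both \cite{BKM24} and Theorem \ref{thm:C} rest on the arithmetic B\'ezout inequality of Krick, Pardo and Sombra \cite{KPS01}. Since $D\le d^n$, the bounds compare as follows, up to logarithmic factors.
\[
\begin{array}{l|cccc}
 & q_{0,k} & \omega_{0,k} & q_{i,k}\ (i\ge1) & \omega_{i,k}\ (i\ge1)\\ \hline
\text{\cite{BKM24}} & d^{3n}\delta\tau & d^{3n}\delta\tau & d^{2n}\delta\tau & d^{2n}\delta\tau\\
\text{Theorem \ref{thm:C}} & d^{n}\delta\tau & d^{2n}\delta\tau & d^{n}\delta\tau & d^{2n}\delta\tau
\end{array}
\]
With $q_{i,k}\in\vspan{B}_\ZZ$, our $p_j$ satisfy the degree and height bounds of \cite{BKM24}, for positive and nonnegative $f$ alike. With $q_{i,k}\in f\cdot\vspan{B}_\ZZ$, our bound on $\deg(p_jh_j)$ is the bound $3d+2\deg(B)$ on the degree of the summands $q_{i,k}^2g_i$, which exceeds the one stated there by $d-1$.

\subsection{Strategy of the proof and outline}

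The proof of Theorem \ref{thm:A} has three steps. A polynomial that maps $V$ into the open right half-plane is a weighted SoS modulo $I$ (Section \ref{subs:half}). A polynomial that is positive on $S$ is moved into this half-plane by subtracting one term $q_i^2g_i$ for each $i$ (Section \ref{subs:ext}). In the nonnegative case, $f$ is congruent to $f^2$ times a polynomial that is positive on $S$ (Section \ref{sec:nonneg}).

Section \ref{sec:height} proves Theorem \ref{thm:C} and is not needed for Theorem \ref{thm:A}. Section \ref{sec:ex} contains two examples.

\section{Certificates for $f$ strictly positive on $S$}\label{sec:pos}

\subsection{Notation and two standard facts}

We write $A:=K[\x]/I$ and use the same letter for a polynomial and its class in $A$. If $D=0$, then $f\in I$ and no squares are needed, so we assume $D\ge1$. The set $V$ is stable under complex conjugation. Besides linear algebra, we use the following.
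\begin{itemize}
\item \emph{Nullstellensatz.} A complex polynomial with no zero on $V$ is invertible in $A\otimes_K\CC=\CC[\x]/I\,\CC[\x]$.
\item \emph{Interpolation.} Every function $\varphi:V\to\CC$ with $\varphi(\overline\zeta)=\overline{\varphi(\zeta)}$ is the restriction of a polynomial in $\vspan{B}_\RR$. Indeed, take a complex Lagrange interpolant, replace its coefficients by their real parts, and reduce modulo $I$.
\end{itemize}

\subsection{The case of values in the right half-plane}\label{subs:half}

\begin{proposition}\label{prop:key}
Let $u\in K[\x]$ satisfy $\re u(\zeta)>0$ for all $\zeta\in V$. Then there are $\omega_1,\dots,\omega_D\in K_{>0}$ and $v\in A$ such that
\[
u=\sum_{k=1}^D\omega_k\,(u^kv)^2\quad\text{in }A.
\]
\end{proposition}

\begin{proof}
Let $M\in K^{D\times D}$ be the matrix of multiplication by $u$ on $A$, and let $\lambda_1,\dots,\lambda_D$ be its complex eigenvalues, with multiplicities. The element $u-\lambda_k$ is not invertible in $A\otimes_K\CC$, so it has a zero on $V$. Hence $\re\lambda_k>0$. The polynomial
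\[
P(t):=\det(t\,\Id+M)=\prod_{k=1}^D(t+\lambda_k)\in K[t]
\]
is thus a product of real factors $t+\lambda$ and $t^2+2\re(\lambda)\,t+|\lambda|^2$ with positive coefficients. So all $2D+1$ coefficients of $P(t)^2$ are positive. Taking its odd part, we get
\begin{equation}\label{eq:odd}
t\,P(t)^2-t\,P(-t)^2=\sum_{k=1}^D\omega_k\,t^{2k}\qquad\text{with }\omega_k\in K_{>0}.
\end{equation}
By the Cayley--Hamilton theorem $P(-M)=0$, that is, $P(-u)=0$ in $A$. On the other hand $\det P(M)=\prod_{j,k}(\lambda_j+\lambda_k)\neq0$, so $P(u)$ has an inverse $v$ in $A$. Substitute $t=u$ in \eqref{eq:odd} and multiply by $v^2$.
\end{proof}

\subsection{Extension to any $f>0$ on $S$}\label{subs:ext}

\begin{lemma}\label{lem:shift}
If $f>0$ on $S$, there are $q_0,\dots,q_r\in\vspan{B}_\QQ$ such that $u:=f-\sum_{i=0}^rq_i^2g_i$ satisfies $\re u(\zeta)>0$ for all $\zeta\in V$.
\end{lemma}

\begin{proof}
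Choose $e_0,\dots,e_r\in\vspan{B}_\RR$ by interpolation, as follows.
\begin{itemize}
\item $e_0$ takes the values $\ib$ and $-\ib$ on each pair of conjugate non-real roots, where $\ib^2=-1$, and vanishes at the real roots.
\item For $i\ge1$, $e_i$ equals $1$ at the real roots where $g_i<0$, and vanishes at all other roots.
\end{itemize}
Then $\sum_{i=0}^re_i^2g_i$ is zero on $S$, and is real and negative on $V\setminus S$. So the real polynomials $q_i=Ne_i$ satisfy the required inequalities when $N$ is large. These inequalities are strict and finite in number, so they persist when the coefficients of the $q_i$ are replaced by close enough rational numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} when $f>0$ on $S$]
Lemma \ref{lem:shift} and Proposition \ref{prop:key} give
\begin{equation}\label{eq:cert}
f=\sum_{k=1}^D\omega_k\,(u^kv)^2+\sum_{i=0}^rq_i^2g_i\quad\text{in }A.
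\end{equation}

It remains to count terms and degrees. We have written $f=\sum_{l=1}^m\alpha_lw_l$ in $A$, where $\alpha_l\in K_{\ge0}$ and each $w_l$ has the form $q^2g_i$. If $m>D=\dim_KA$, there is a relation $\sum_lc_lw_l=0$ over $K$ with some $c_l>0$. Replace each $\alpha_l$ by $\alpha_l-\mu c_l$, where $\mu=\min\{\alpha_l/c_l:c_l>0\}$. The weights stay nonnegative and one of them becomes zero. We may therefore assume $m\le D$.

Now represent each $q$ by a polynomial in $\vspan{B}_K$. The polynomial $f-\sum_l\alpha_lw_l$ lies in $I$, which gives \eqref{eq:main}. Its degree is at most the right-hand side of \eqref{eq:deg}, so \eqref{eq:deg} follows from the definition of a graded basis.
\end{proof}

\section{Certificates for $f$ nonnegative on $S$}\label{sec:nonneg}

\begin{proof}[Proof of Theorem \ref{thm:A} when $f\ge0$ on $S$ and $(I:f)+(f)=(1)$]
Write $1=af+b$ with $a,b\in K[\x]$ and $bf\in I$, and put
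\[
\widetilde f:=a^2f+b^2 .
\]
At a point of $S$ both summands are nonnegative, and they cannot both vanish since $af+b=1$. Thus $\widetilde f>0$ on $S$. Since $bf=0$ in $A$,
\[
f^2\widetilde f=f\,(1-b)^2+(bf)^2=f\quad\text{in }A.
\]
Multiplying the identity \eqref{eq:cert} for $\widetilde f$ by $f^2$ therefore writes $f$ in $A$ as a combination of elements $q^2g_i$ with weights in $K_{\ge0}$. Terms and degrees are then counted exactly as above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
A polynomial of the form \eqref{eq:main} is clearly nonnegative on $S$. Conversely, if $I$ is radical, then $A$ is a product of fields, so every $f$ satisfies $f=af^2$ in $A$ for some $a$. Then $1-af\in(I:f)$, and Theorem \ref{thm:A} applies whenever $f\ge0$ on $S$.
\end{proof}

\section{Height bounds for a radical ideal}\label{sec:height}

We now work under the hypotheses of Theorem \ref{thm:C}, with logarithms in base $2$. As $I$ is radical, $V$ has exactly $D$ points, and a congruence modulo $I$ can be checked on $V$. This allows us to avoid the inverse $v$ of Proposition \ref{prop:key}, whose height may be large: we choose all the squares by interpolation and solve for the weights.

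\subsection{Bounds on values and on linear systems at the roots}

For a tuple $\alpha$ with entries in a number field $F$, the absolute Weil height is
\[
\h(\alpha):=\sum_w\frac{[F_w:\QQ_w]}{[F:\QQ]}\log\|\alpha\|_w,\qquad \|\alpha\|_w:=\max\{1,|\alpha_1|_w,|\alpha_2|_w,\dots\}.
\]
Here $w$ runs over the places of $F$, and $|\cdot|_w$ extends a standard absolute value of $\QQ$. On rational tuples, $\h$ is the height defined in the introduction. It is Galois invariant, and for $\alpha_0\ne0$ it satisfies (see \cite[Chapter 1]{BG06})
\begin{equation}\label{eq:weil}
\h\Big(\frac{\alpha_1}{\alpha_0},\dots,\frac{\alpha_N}{\alpha_0}\Big)\le\h(\alpha_0,\dots,\alpha_N),\qquad
\big|\log|\alpha_0|\big|\le[\QQ(\alpha_0):\QQ]\,\h(\alpha_0).
\end{equation}
B\'ezout's inequality and its arithmetic version \cite[Corollary 2.11 and the inequality following it; Section 1.2.3]{KPS01} state that
\begin{equation}\label{eq:bezout}
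D\le d^n,\qquad\sum_{\zeta\in V}\h(\zeta)\le n\,d^{n-1}\tau+2n\log(n+1)\,d^n=H/\delta .
\end{equation}
The first of these shows that $D\tau$, $Dn\delta$ and $D\log D$ are all at most $H$.

\begin{lemma}\label{lem:bounds}
Let $\phi_1,\dots,\phi_N\in\ZZ[\x]$ have degrees at most $4\delta$ and heights at most $m$.
\begin{enumerate}
\item[(a)] If $\zeta\in V$ and $\phi_k(\zeta)\ne0$, then $\big|\log|\phi_k(\zeta)|\big|=\cO(H+Dm)$.
\item[(b)] Let $W\subset V$ and $\Phi=(\phi_k(\zeta))_{\zeta\in W,\,k\le N}$. If the first $|W|$ columns of $\Phi$ form an invertible matrix $\Phi_0$, then the tuple of entries of $\Phi_0^{-1}\Phi$ has height $\cO(H+Dm)$.
\item[(c)] The Vandermonde matrix $T=(b(\zeta))_{\zeta\in V,\,b\in B}$ is invertible, and the entries of $T^{-1}$ have modulus at most $2^{\cO(H)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\phi_k$ has at most $2^{4n\delta}$ terms. Hence
\begin{equation}\label{eq:local}
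|\phi_k(\zeta)|_w\le L_w\|\zeta\|_w^{4\delta},
\end{equation}
with $L_w=2^{m+4n\delta}$ at the Archimedean places and $L_w=1$ at the others.

(a) By \eqref{eq:local}, $\h(\phi_k(\zeta))\le m+4n\delta+4\delta\,\h(\zeta)$. The $c:=[\QQ(\zeta):\QQ]$ conjugates of $\zeta$ lie in $V$ and have the same height. So $c\le D$, and $c\,\delta\,\h(\zeta)\le H$ by \eqref{eq:bezout}. Now use the second inequality of \eqref{eq:weil}.

(b) Expand the maximal minors of $\Phi$ and apply \eqref{eq:local} to each row. The tuple of these minors has height at most
\begin{equation}\label{eq:minors}
\log D!+D(m+4n\delta)+4\delta\sum_{\zeta\in W}\h(\zeta)=\cO(H+Dm).
\end{equation}
By Cramer's rule, each nonzero entry of $\Phi_0^{-1}\Phi$ is, up to sign, a maximal minor divided by $\det\Phi_0$. Now use the first inequality of \eqref{eq:weil}.

(c) The matrix $T$ is invertible because $B$ is a basis of $A\otimes\CC\simeq\CC^V$. The Galois group permutes its rows, so $(\det T)^2$ is a nonzero rational number. Its height is $\cO(H)$ by \eqref{eq:minors} with $m=0$, and therefore $|\det T|\ge2^{-\cO(H)}$. As $V$ is Galois stable, the product $\prod_{\zeta\in V}\|\zeta\|_w^\delta$ is the same at all Archimedean places $w$, so it is at most $2^H$ by \eqref{eq:bezout}. Every cofactor of $T$ thus has modulus at most $D!\,2^H\le2^{2H}$.
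\end{proof}

\subsection{A certificate of small height}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $W:=\{\zeta\in V:f(\zeta)\ne0\}$. If $W$ is empty, then $f\in I$ and only the last step below is needed. For $\zeta\in W$ put $\gamma_\zeta:=g_0=1$, unless $\zeta$ is real and $f(\zeta)<0$. In that case $\zeta\notin S$, and we let $\gamma_\zeta$ be one of the $g_i$ that is negative at $\zeta$. Thus $(\gamma_\zeta f)(\zeta)$ is nonzero, and it is positive when $\zeta$ is real.

\smallskip\noindent\emph{The squares.}
Let $J$ be the permutation matrix of complex conjugation on $W$, and put
\[
U:=\tfrac{1+\ib}{2}\,\Id+\tfrac{1-\ib}{2}\,J .
\]
Then $U\mathbf 1=\mathbf 1$, where $\mathbf 1$ is the all-ones vector. Also $U^2=J$, so $U^{-1}=UJ$ and $\|U^{-1}\|_\infty\le2$ in the maximum row sum norm.

For $\zeta\in W$, let $\theta_\zeta\in\vspan{B}_\RR$ take at $\zeta$ a square root of $U_{\zeta,\zeta}/(\gamma_\zeta f)(\zeta)$, at $\overline\zeta$ the conjugate value, and the value $0$ on the rest of $V$. This is consistent, since the square root is real when $\zeta$ is real. Then
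\[
(\gamma_\zeta f\theta_\zeta^2)(\xi)=U_{\xi,\zeta}\qquad\text{for all }\xi,\zeta\in W.
\]
By Lemma \ref{lem:bounds}(a), the nonzero values on $V$ of $f$, of the $g_i$ and of the monomials of $B$ have modulus between $2^{-\cO(H)}$ and $2^{\cO(H)}$. So the values of $\theta_\zeta$ on $V$ are bounded by $2^{\cO(H)}$, and by Lemma \ref{lem:bounds}(c) so are its coefficients.

For a positive integer $N$, round the coefficients of $N\theta_\zeta$ to the nearest integers, and call the result $q_\zeta\in\vspan{B}_\ZZ$. On $V$ we have $|q_\zeta/N-\theta_\zeta|\le2^{\cO(H)}/N$. Hence the matrix
\[
Y:=\big(N^{-2}(\gamma_\zeta fq_\zeta^2)(\xi)\big)_{\xi,\zeta\in W}
\]
satisfies $\|Y-U\|_\infty\le2^{\cO(H)}/N$. Fix $N=2^{\cO(H)}$ so that this is at most $1/6$. The $q_\zeta$ then have height $\cO(H)$, and so do $fq_\zeta$ and $\gamma_\zeta fq_\zeta^2$.

\smallskip\noindent\emph{The weights.}
We have $Y=U(\Id+E)$ with $\|E\|_\infty\le1/3$. So $Y$ is invertible, and $y:=Y^{-1}\mathbf 1=(\Id+E)^{-1}\mathbf 1$ satisfies $\|y-\mathbf 1\|_\infty\le1/2$. In other words, the system
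\begin{equation}\label{eq:system}
\sum_{\zeta\in W}\omega_\zeta\,(\gamma_\zeta fq_\zeta^2)(\xi)=1\qquad(\xi\in W)
\end{equation}
has the unique solution $\omega=y/N^2$, and $\re\omega_\zeta>0$. The polynomials $\gamma_\zeta fq_\zeta^2$ have integer coefficients, so the Galois group permutes the equations \eqref{eq:system} and fixes their solution. Hence $\omega_\zeta\in\QQ_{>0}$. Lemma \ref{lem:bounds}(b), applied to these polynomials followed by the constant $1$, gives $\h(\omega)=\cO(DH)$.

Multiplying \eqref{eq:system} by $f(\xi)$ gives an equality that holds at every $\xi\in V$. Therefore
\[
f\equiv\sum_{\zeta\in W}\omega_\zeta\,(fq_\zeta)^2\,\gamma_\zeta \pmod I ,
\]
which is the required representation with squares from $f\cdot\vspan{B}_\ZZ$.

To pass to $\vspan{B}_\ZZ$, apply Lemma \ref{lem:bounds}(b) on all of $V$, with $m=\tau$, to the monomials $b\in B$ followed by the products $fb$. It shows that the matrix of multiplication by $f$ in the basis $B$ has height $\cO(H)$. If $\nu$ is its least common denominator, then $\nu fq_\zeta$ is congruent to an element of $\vspan{B}_\ZZ$ of height $\cO(H)$. We use this element, with the weight $\omega_\zeta/\nu^2$.

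\smallskip\noindent\emph{The polynomials $p_j$.}
Here we argue as in \cite{BKM24}. Subtract the weighted terms from $f$ and multiply by the common denominator of the weights. This gives $R\in I\cap\ZZ[\x]$ of degree less than $e$ and of height $\cO(DH+\tau)$. For a graded basis, the equation $R=\sum_jp_jh_j$ has a solution with $\deg(p_jh_j)<e$. It is a system of at most $e^n$ linear equations in the coefficients of the $p_j$, whose matrix has integer entries of height at most $\tau$. Cramer's rule on a maximal invertible submatrix gives a solution of height $\cO\big(DH+e^n(\tau+n\log e)\big)$. Dividing by the common denominator of the weights preserves this bound.
\end{proof}

\section{Examples}\label{sec:ex}

Once the $q_i$ of Lemma \ref{lem:shift} are chosen, computing \eqref{eq:cert} takes one characteristic polynomial and one inversion in $A$. We show the result before any terms are removed.

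\begin{example}[A multiple root]
Let $I=(x^2(x+1))$, $g_1=x$ and $f=1+x$, so that $V=\{0,-1\}$ and $S=\{0\}$. With $q_0=0$ and $q_1=x$ we get $u=1+\varepsilon$ in $A$, where $\varepsilon=x+x^2$ and $\varepsilon^2=0$. Here $P=(t+1)^3$, the right-hand side of \eqref{eq:odd} is $12t^2+40t^4+12t^6$, and $v=(2-3\varepsilon)/16$. Thus
\[
1+x\equiv\tfrac{3}{64}(2-\varepsilon)^2+\tfrac{10}{64}(2+\varepsilon)^2+\tfrac{3}{64}(2+3\varepsilon)^2+x^2g_1\pmod I .
\]
\end{example}

\begin{example}[Non-real roots]
Let $I=(x^3-2)$, $r=0$ and $f=x$, which has negative real part at the two non-real roots. With $q_0=x^2-x$ we get $u=4-x-x^2$ in $A$, whose values on $V$ have real parts close to $1.15$, $5.42$ and $5.42$. Here $P=t^3+12t^2+42t+34$, and with $v=P(u)^{-1}$,
\[
x=(x^2-x)^2+5712\,(uv)^2+2152\,(u^2v)^2+48\,(u^3v)^2\quad\text{in }A.
\]
\end{example}

\end{document}
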